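\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\go{G^{(0)}}
\newcommand\B{\mathscr{B}}
\newcommand\gc{\Gamma_{c}(G;\B)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Amenability for Fell bundles without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Sims and Williams that a
  Fell bundle over a measurewise amenable groupoid has the same full
  and reduced $C^*$-algebra. The proof does not disintegrate
  representations. It reduces the theorem to the scalar fact that a
  compactly supported measure of positive type on such a groupoid has
  nonnegative total mass. The bundle need not be separable or
  saturated.
\end{abstract}

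\maketitle
\tableofcontents

\section*{Introduction}

Godement showed that a locally compact group is amenable exactly when
every bounded measure of positive type on it has nonnegative total
mass \cite[pp.~76--77]{god}; see also \cite{val}. We use a groupoid
version of his condition to reprove the main theorem of Sims and
Williams \cite[Theorem~1]{sw}: if $\B$ is a Fell bundle over a
measurewise amenable groupoid $G$, then the universal and reduced
norms on $\gc$ agree.

The proofs we know of in this generality depend on a structure theorem
for arbitrary representations. Sims and Williams use the
disintegration theorem of Muhly and Williams \cite[Theorem~4.13]{mw},
which they first have to strengthen. They then choose a multiplicative
modular function and realize a regular representation on a Borel
Hilbert bundle over $G$. One can instead use the stabilization theorem
of \cite{iksw} to pass to Renault's result for crossed products
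\cite[Theorem~3.6]{ren91}, but that result also rests on
disintegration. Buss, Holkar and Meyer \cite{bhm} have recently
developed a Hilbert-module form of disintegration for general Fell
bundles.

Our proof needs none of this theory. Suppose that $f\in\gc$ is
self-adjoint with $\|f\|_r\le1$, and put $k=f^2-f^4$, where the powers
are taken for convolution. A representation $L$ satisfies
$\|L(f)\|\le1$ if and only if $L(k)\ge0$. For each vector $v$, the
functional
\[
  \psi\mapsto\bigl(L(\psi\cdot k)v\mid v\bigr),\qquad \psi\in C_0(G),
\]
is a compactly supported measure on $G$ with total mass
$(L(k)v\mid v)$. We check that this measure is of positive type, and
Godement's condition finishes the proof. The only theorem about
groupoids that we quote is the standard characterization of
measurewise amenability from \cite{adr}, which is also the form of the
hypothesis used in \cite{sw}.

Several of the ingredients have precedents. Cutting down by compactly
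supported functions of positive type is the usual way to compare full
and reduced norms for discrete groups and \'etale groupoids
\cite[\S\S2.6 and~5.6]{bo}. For multipliers of Fell bundles in those
settings, see \cite{exe,tak,kra22}. Lemma~\ref{lem-schur} is a form of
Schur's product theorem; compare \cite[\S4]{rw},
\cite[Lemma~4.2]{tak}, and the algebraic positivity argument for
\'etale groupoids in \cite{bm}. In Lemma~\ref{lem-godement} we average
along the Haar system to get from an arbitrary measure to a
quasi-invariant one. This is the device by which Kranz recently proved
that measurewise and topological amenability are equivalent
\cite{kra26}. We do not invoke his theorem, since the little averaging
that we need can be done directly.

Sections~\ref{sec-fell} and~\ref{sec-amen} fix the definitions.
Section~\ref{sec-godement} establishes Godement's condition, and
Section~\ref{sec-main} contains the proof of the main result,
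Theorem~\ref{thm-main}.

Except in the closing remark, $G$ is a second countable locally
compact Hausdorff groupoid with Haar system
$\{\lambda^u\}_{u\in\go}$, and $\lambda_u$ is the image of $\lambda^u$
under inversion. Banach bundles are upper semicontinuous. We do not
assume that Fell bundles are separable or saturated, or that
representations are nondegenerate.

\section{Fell bundles}\label{sec-fell}

Our conventions for a Fell bundle $p:\B\to G$ are otherwise those of
\cite[\S1]{mw}. We write $B(x)$ for the fibre over $x$, $A(u)$ for the
$C^*$-algebra over a unit $u$, and $A=\Gamma_0(\go;\B)$. The compactly
supported continuous sections form a $*$-algebra $\gc$ under
\[
  f*g(x)=\int f(y)g(y^{-1}x)\,d\lambda^{r(x)}(y),\qquad
  f^*(x)=f(x^{-1})^*.
\]
In particular,
\begin{equation}\label{eq-conv}
  g^**h(x)=\int g(y)^*h(yx)\,d\lambda_{r(x)}(y).
\end{equation}
We use the same operations for scalar functions. The pointwise product
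of a function $\psi$ and a section $f$ is written $\psi\cdot f$.

A \emph{representation} of $\gc$ is a $*$-homomorphism $L$ into the
bounded operators on a Hilbert space which is continuous for the
inductive limit topology. The universal norm of $f$ is
$\sup_L\|L(f)\|$. All that we use about continuity is that each vector
functional $\omega(f)=(L(f)v\mid v)$ satisfies
\begin{equation}\label{eq-cont}
  \omega(f_n)\to\omega(f)\quad
  \text{if $f_n\to f$ uniformly with supports in one compact set.}
\end{equation}

Let $X$ be the Hilbert $A$-module obtained by completing $\gc$ for the
inner product $\langle g,h\rangle=(g^**h)|_{\go}$, and write
$\|\cdot\|_2$ for its norm. The formula $\Lambda(f)g=f*g$ defines a
$*$-homomorphism from $\gc$ to the adjointable operators on $X$,
with\footnote{This standard bound does not require disintegration.
  Given a state $\rho$ of $A(u)$, put $|b|=\rho(b^*b)^{1/2}$ for
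  $b\in B(x)$ with $s(x)=u$. Then
  $|f*g(x)|\le\int\|f(xy^{-1})\|\,|g(y)|\,d\lambda_u(y)$. The kernel
  $\|f(xy^{-1})\|$ has $\lambda_u$-integral at most $\|f\|_I$ in each
  variable, so Schur's test gives
  $\rho(\langle f*g,f*g\rangle(u))\le\|f\|_I^2\,
  \rho(\langle g,g\rangle(u))$.}
\[
  \|\Lambda(f)\|\le\|f\|_I:=\sup_{u}\,\max\Bigl\{
  \int\|f(x)\|\,d\lambda^u(x),\ \int\|f(x)\|\,d\lambda_u(x)\Bigr\}.
\]
A representation $\pi$ of $A$ on $H$ induces the regular
representation $(\Ind\pi)(f)=\Lambda(f)\otimes1$ on $X\otimes_\pi H$.
The map $T\mapsto T\otimes1$ is contractive, and is isometric when
$\pi$ is faithful. So the reduced norm is
\[
  \|f\|_r:=\sup_\pi\|(\Ind\pi)(f)\|=\|\Lambda(f)\|.
\]
Regular representations are $I$-norm decreasing, and every $I$-norm
decreasing $*$-homomorphism satisfies~\eqref{eq-cont}. Hence
$\|\cdot\|_r$ is dominated by the universal norm, and our proof
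applies equally if the universal norm is defined using only $I$-norm
decreasing representations.

\section{Amenable groupoids}\label{sec-amen}

A finite measure $\mu$ on $\go$ induces the Radon measure
$\mu\circ\lambda=\int\lambda^u\,d\mu(u)$ on $G$. We call $\mu$
\emph{quasi-invariant} if inversion preserves the null sets of
$\mu\circ\lambda$. The groupoid $G$ is \emph{measurewise amenable} if
$(G,\lambda,\mu)$ is an amenable measured groupoid for every such
$\mu$. By \cite[Proposition~3.2.14(v)]{adr}, amenability of
$(G,\lambda,\mu)$ means that there are Borel functions $\xi_n$ on $G$
such that
\begin{enumerate}
\item[(a)] $\int|\xi_n|^2\,d\lambda^u\le1$ for all $n$ and all
  $u\in\go$, and
\item[(b)] $\xi_n*\xi_n^*\to1$ weak-$*$ in
  $L^\infty(G,\mu\circ\lambda)$.
\end{enumerate}
(In the notation of \cite[\S4]{sw}, $\xi_n=f_n^*$.)

\section{Godement's condition}\label{sec-godement}

We say that a finite complex measure $m$ on $G$ is of \emph{positive
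  type} if $\int\varphi*\varphi^*\,dm\ge0$ for all
$\varphi\in C_c(G)$. To show that $m(G)\ge0$ we would like to
integrate (b) against $m$. Since $m$ may be singular for every
$\mu\circ\lambda$, we average it first. The quasi-invariant measure
below is obtained by Renault's saturation construction
\cite[\S I.3]{ren80}, as in \cite{kra26}.

\begin{lemma}\label{lem-godement}
  If $G$ is measurewise amenable, then $m(G)\ge0$ for every compactly
  supported complex measure $m$ of positive type on $G$.
\end{lemma}

\begin{proof}
  We may assume that $m\ne0$. Choose $c\ge0$ in $C_c(G)$ with
  $\int c\,d\lambda^u=1$ for all $u$ in the compact set
  $r(\supp m)\cup s(\supp m)$. Define a finite complex measure $m'$ on
  $G$ by
  \begin{equation}\label{eq-average}
    \int\psi\,dm'=\iiint\psi(y^{-1}z)\,c(y)\,c(x^{-1}z)
    \,d\lambda^{r(x)}(z)\,d\lambda^{r(x)}(y)\,dm(x).
  \end{equation}
  Taking $\psi=1$ gives $m'(G)=m(G)$. For $\psi\in C_c(G)$ the
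  right-hand side is $\int c*\psi*c^*\,dm$. Since
  $c*\varphi*\varphi^**c^*=(c*\varphi)*(c*\varphi)^*$, it follows that
  $m'$ is of positive type.

  Let $\sigma=(r_*|m|)\circ\lambda$. This measure is $\sigma$-finite,
  so there is a strictly positive Borel function $w\in L^1(\sigma)$.
  Put $\mu=s_*(w\sigma)$. For a Borel set $N\subset G$, left
  invariance gives
  \[
    \mu\circ\lambda(N)=\iiint 1_N(y^{-1}z)\,w(y)
    \,d\lambda^{r(x)}(z)\,d\lambda^{r(x)}(y)\,d|m|(x).
  \]
  Thus $N$ is null if and only if $y^{-1}z\notin N$ for almost all
  triples $(x,y,z)$. Interchanging $y$ and $z$ shows that $\mu$ is
  quasi-invariant, and comparison with~\eqref{eq-average} shows that
  $m'\ll\mu\circ\lambda$. So if $(\xi_n)$ satisfies (a) and (b) for
  $\mu$, then
  \[
    m(G)=m'(G)=\lim_n\int\xi_n*\xi_n^*\,dm'.
  \]

  It remains to see that these integrals are nonnegative, although the
  $\xi_n$ are only Borel. Let $\tau=r_*|m'|+s_*|m'|$. For Borel
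  functions $\xi,\eta\in L^2(\tau\circ\lambda)$, two applications of
  the Cauchy--Schwarz inequality give
  \[
    \int|\xi*\eta^*|\,d|m'|
    \le\int\|\xi\|_{L^2(\lambda^{r(x)})}\|\eta\|_{L^2(\lambda^{s(x)})}
    \,d|m'|(x)
    \le\|\xi\|_{L^2(\tau\circ\lambda)}\|\eta\|_{L^2(\tau\circ\lambda)}.
  \]
  Hence $\xi\mapsto\int\xi*\xi^*\,dm'$ is continuous on
  $L^2(\tau\circ\lambda)$. It is nonnegative on the dense subspace
  $C_c(G)$, and therefore everywhere. By (a), each $\xi_n$ lies in
  $L^2(\tau\circ\lambda)$.
\end{proof}

\section{Fell bundles over amenable groupoids}\label{sec-main}

We can now prove the theorem of Sims and Williams.

\begin{thm}\label{thm-main}
  Let $p:\B\to G$ be a Fell bundle over a second countable locally
  compact Hausdorff groupoid with a Haar system, and assume that $G$
  is measurewise amenable. Then $\|L(f)\|\le\|f\|_r$ for every
  representation $L$ of $\gc$ and every $f\in\gc$. Consequently the
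  universal and reduced norms agree, and $C^*(G,\B)=C_r^*(G,\B)$.
\end{thm}

We need two lemmas, neither of which involves amenability. The first
is the familiar bound for a coefficient of the regular representation.

\begin{lemma}\label{lem-sup}
  For $g,h\in\gc$ and $x\in G$, we have
  $\|g^**h(x)\|\le\|g\|_2\|h\|_2$.
\end{lemma}

\begin{proof}
  Put $b=g^**h(x)$ and $u=r(x)$. The compactly supported continuous
  sections over $s^{-1}(u)$ form a pre-Hilbert $A(u)$-module under
  $\langle g_1,g_2\rangle_u=\int g_1(y)^*g_2(y)\,d\lambda_u(y)$. One
  such section is $h'(y)=h(yx)b^*$. By~\eqref{eq-conv} and invariance
  of the Haar system,
  \[
    \langle g,h'\rangle_u=bb^*\qquad\text{and}\qquad
    \langle h',h'\rangle_u=b\,\langle h,h\rangle(s(x))\,b^*.
  \]
  The Cauchy--Schwarz inequality now gives
  $\|b\|^2\le\|g\|_2\,\|b\|\,\|h\|_2$.
\end{proof}

The second says that the pointwise product of two convolution squares
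is positive in every representation.

\begin{lemma}\label{lem-schur}
  Let $\omega$ be a vector functional of a representation of $\gc$.
  Then $\omega\bigl((\varphi*\varphi^*)\cdot(g^**g)\bigr)\ge0$ for all
  $\varphi\in C_c(G)$ and $g\in\gc$.
\end{lemma}

\begin{proof}
  Let $K=\supp g$. For $F\in C_c(G\times G)$, define
  \begin{align*}
    \kappa_F(y,y')&=\int\overline{F(y,z)}F(y',z)\,d\lambda^{r(y)}(z)
    \qquad\text{when $r(y)=r(y')$, and}\\
    S_F(x)&=\int\kappa_F(y,yx)\,g(y)^*g(yx)\,d\lambda_{r(x)}(y).
  \end{align*}

  Suppose first that $F(y,z)=\sum_{i=1}^n a_i(y)b_i(z)$ with
  $a_i,b_i\in C_c(G)$. The Gram matrix
  $M(u)=\bigl(\int\overline{b_i}\,b_j\,d\lambda^u\bigr)_{ij}$ is
  positive semidefinite and continuous in $u$. So the functions
  $d_i(y)=\sum_j\bigl(M(r(y))^{1/2}\bigr)_{ij}\,a_j(y)$ belong to
  $C_c(G)$, and $\kappa_F(y,y')=\sum_i\overline{d_i(y)}\,d_i(y')$.
  By~\eqref{eq-conv},
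  \[
    S_F=\sum_i(d_i\cdot g)^**(d_i\cdot g),
  \]
  and hence $\omega(S_F)\ge0$.

  Now use Tietze's theorem to choose $F\in C_c(G\times G)$ with
  $F(y,z)=\overline{\varphi(y^{-1}z)}$ whenever $y\in K$ and
  $r(z)=r(y)$. If $y$ and $yx$ lie in $K$, then left invariance gives
  \[
    \kappa_F(y,yx)=\int\varphi(z)\overline{\varphi(x^{-1}z)}
    \,d\lambda^{r(x)}(z)=\varphi*\varphi^*(x).
  \]
  Thus $S_F=(\varphi*\varphi^*)\cdot(g^**g)$. By the
  Stone--Weierstrass theorem, $F$ is a uniform limit of functions
  $F_n$ of the kind first considered, all supported in one compact
  set. The measures $\lambda^u$ and $\lambda_u$ are bounded on each
  compact set uniformly in $u$. So $\kappa_{F_n}\to\kappa_F$
  uniformly, and then $S_{F_n}\to S_F$ uniformly with supports in
  $K^{-1}K$. Therefore $\omega(S_F)\ge0$ by~\eqref{eq-cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
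  By the $C^*$-identity and scaling, it is enough to show that
  $\|L(f)\|\le1$ when $f=f^*$ and $\|f\|_r\le1$. Polynomials in $f$
  will be formed in the convolution algebra. Put $k=f^2-f^4$.

  We first observe that $k$ is a uniform limit of convolution squares.
  Choose real polynomials $q_n$ converging to $\sqrt{1-t^2}$ uniformly
  on $[-1,1]$, and set $\varepsilon_n(t)=q_n(t)^2-1+t^2$. The sections
  $g_n=q_n(f)f$ and $h_n=\varepsilon_n(f)f$ belong to $\gc$, and
  $g_n^**g_n-k=f^**h_n$. In $X$ we have
  $h_n=\varepsilon_n(\Lambda(f))f$, and $\Lambda(f)$ is a self-adjoint
  contraction. So Lemma~\ref{lem-sup} gives
  \begin{equation}\label{eq-uniform}
    \|g_n^**g_n-k\|_\infty\le\|f\|_2\|h_n\|_2
    \le\|f\|_2^2\sup_{|t|\le1}|\varepsilon_n(t)|\longrightarrow0.
  \end{equation}

  Let $\omega$ be a vector functional of $L$. By~\eqref{eq-cont}, the
  functional $\psi\mapsto\omega(\psi\cdot k)$ is continuous on
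  $C_0(G)$. It is therefore integration against a complex measure $m$.
  This measure is supported in $\supp k$, and taking $\psi=1$ on
  $\supp k$ shows that $m(G)=\omega(k)$. If $\varphi\in C_c(G)$, then
  $\varphi*\varphi^*$ has compact support. Hence \eqref{eq-cont},
  \eqref{eq-uniform} and Lemma~\ref{lem-schur} give
  \[
    \int\varphi*\varphi^*\,dm
    =\omega\bigl((\varphi*\varphi^*)\cdot k\bigr)
    =\lim_n\omega\bigl((\varphi*\varphi^*)\cdot(g_n^**g_n)\bigr)\ge0.
  \]
  So $m$ is of positive type, and $\omega(k)=m(G)\ge0$ by
  Lemma~\ref{lem-godement}.

  Since $\omega$ was arbitrary, $L(f)^2-L(f)^4\ge0$. The spectrum of
  the self-adjoint operator $L(f)$ therefore lies in $[-1,1]$, and
  $\|L(f)\|\le1$.
\end{proof}

\begin{remark}
  Amenability and second countability entered only through
  Lemma~\ref{lem-godement}. Let $G$ be any locally compact Hausdorff
  groupoid with a Haar system which is topologically amenable in the
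  sense of \cite[p.~92]{ren80}. Then there is a net $(\varphi_i)$ in
  $C_c(G)$ with $\varphi_i*\varphi_i^*\to1$ uniformly on compact sets,
  and the conclusion of that lemma is immediate:
  $m(G)=\lim_i\int\varphi_i*\varphi_i^*\,dm\ge0$. So the present
  section alone shows that $C^*(G,\B)=C^*_r(G,\B)$ for every Fell
  bundle over such a groupoid, with no countability hypotheses.
\end{remark}

\end{document}
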